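\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\E{{\mathbf E}}
\def\P{{\mathbf P}}
\def\Q{{\mathbf Q}}
\def\R{{\mathbb R}}
\def\I{{\mathbb I}}
\def\bE{\bar{\mathbf E}}

\title{Convergence and divergence of projection pursuit density approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projection pursuit density approximation (PPDA) approximates a multivariate density by repeatedly correcting the worst one-dimensional marginal of the current fit. Huber (1985) proved that the iterates converge weakly and left their strong convergence open. The corresponding question for regression was answered positively by Jones (1987). In this paper, we show that the answer for densities is negative. For every target density in dimension at least two, there are starting densities of finite relative entropy from which PPDA converges neither in relative entropy nor in $L^1$. They can be chosen arbitrarily close to any given start with the same support and finite relative entropy. We also identify the cause and a remedy. If the logarithm of the $k$-th correction factor is capped at a constant multiple of $\ln k$, then PPDA converges in relative entropy from every start of finite relative entropy. With a cap of $(\ln k)^{50}$, the counterexample persists.
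\end{abstract}

\section{Introduction}

Projection pursuit is a classical approach to multivariate problems, which replaces one high-dimensional fit by a sequence of univariate ones. Projection pursuit regression (Friedman and Stuetzle, 1981) builds a sum of ridge functions, that is, functions of a single linear combination $\theta^\top x$. Projection pursuit density estimation (Friedman, Stuetzle and Schroeder, 1984) builds a product of them. Its population version, called projection pursuit density approximation (PPDA) by Huber (1985), starts from a density $g_0$ and approximates a target density $f$ by
\begin{equation}\label{ppda}
g_{k+1}(x)=g_k(x)\,\frac{f_{\theta_k}(\theta_k^\top x)}{g_{k,\theta_k}(\theta_k^\top x)} .
\end{equation}
Here a subscript $\theta$ denotes the marginal in direction $\theta$, and $\theta_k$ maximizes the relative entropy between the two marginals.

Each step lowers the relative entropy $D(f\|g_k)$ by the largest marginal relative entropy. Hence the marginals converge, and $g_k$ tends to $f$ weakly by the Cram\'er--Wold theorem. However, weak convergence says little about densities. The basic question is whether $D(f\|g_k)\to0$, or at least $\|g_k-f\|_1\to0$, whenever $D(f\|g_0)<\infty$.

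\subsection{A review of studies on the convergence of projection pursuit}

Huber (1985) raised the question of strong convergence for both procedures. For densities, he proved weak convergence, and he obtained $L^1$ convergence for a version that is smoothed by a Gaussian kernel. For regression, Jones (1987) proved convergence in $L^2$ with no condition on the target, and DeVore and Temlyakov (1996) obtained a rate. Touboul (2010) studied variants of \eqref{ppda} and relied on Huber's analysis for their convergence. To our knowledge, the question for densities has remained open.

If the directions run through a fixed finite list, then \eqref{ppda} is the iterative proportional fitting procedure. Its convergence was studied by Csisz\'ar (1975) and R\"uschendorf (1995), and more recently by Nutz and Wiesel (2022) and Eckstein and Lakhal (2025). Those results do not apply to PPDA, which may use a new direction at every step.

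Our starting point is the analysis of oblique decision trees by Zhan, Liu and Xia (2022), which builds on Klusowski and Tian (2024). There, the gain of a greedy oblique split is bounded below by the squared excess risk over an arbitrary sum of ridge functions, divided by a squared norm of that sum. Universal approximation then gives consistency. We carry this inequality over to relative entropy. It acquires one new term, which measures the upward jumps of $\ln g_k$, and this term turns out to decide the question.

\subsection{Our contributions}

Our results are as follows.
\begin{itemize}
\item We answer the question in the negative. For every target $f$ on $\R^p$, $p\ge2$, PPDA fails to converge in $L^1$ from some starts of finite relative entropy (Theorem \ref{thm:div}). Thus no regularity condition on the target alone can give strong convergence.
\item We prove that PPDA converges in relative entropy whenever its correction factors are bounded by a power of $k$. Capping the factors therefore gives an algorithm that converges for all $f$ and $g_0$ with $D(f\|g_0)<\infty$ (Theorem \ref{thm:conv}). A constant cap gives an oracle inequality with a polynomial rate (Theorem \ref{thm:rate}).
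\item We show that the admissible growth of the cap is polylogarithmic. On the logarithmic scale, a cap of order $\ln k$ always works and a cap of $(\ln k)^{50}$ does not.
\end{itemize}
The starts in our counterexample are irregular. They can be arbitrarily close to a Gaussian density, but we do not decide whether divergence can occur from an exactly Gaussian start.

\subsection{Organization of this paper}
Section 2 fixes the notation and states the algorithm. Section 3 proves the gain inequality and the convergence results. Section 4 constructs the counterexample.

\section{Preliminaries}

\subsection{Notations}

Let $\Theta^p$ be the unit sphere of $\R^p$. For integrable $g$ and $\theta\in\Theta^p$, let $g_\theta(u)$ be the integral of $g$ over the hyperplane $\{\theta^\top x=u\}$. For a probability density $f$ and an integrable $g\ge0$, put
\[
D(f\|g)=\int\Big(f\ln\frac fg-f+g\Big),\qquad H^2(f,g)=\int(\sqrt f-\sqrt g)^2 .
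\]
When $\int g=1$, $D$ is the usual relative entropy. When $\int g\le1$, we have $\|f-g\|_1^2\le4H^2(f,g)\le4D(f\|g)$. Positive and negative parts are denoted by $u^+$ and $u^-$.

Let $\mathcal U$ be the class of finite sums $w(x)=\sum_iw_i(\theta_i^\top x)$ of bounded measurable ridge functions. For a given representation, write $\|w\|=\sum_i\sup|w_i|$.

For $M\in[1,\infty]$ and $u>0$, define
\[
\chi_M(u)=\max_{h\le M}\{h-u(e^h-1)\}.
\]
The maximum is attained at $h=\min(-\ln u,M)$. The function $\chi_M$ increases with $M$, and it is Lipschitz in $u$ when $M<\infty$. With $h$ the maximizer,
\begin{equation}\label{chi}
\chi_M(u)\ge(\sqrt u-1)^2,\qquad \chi_M(u)\ge\frac{h^2}{2+h^+},\qquad \chi_M(u)\ge\min(\ln^-u,M)-1 .
\end{equation}
Indeed, if $u\ge1/e$ then $\chi_M(u)=u-1-\ln u\ge(\sqrt u-1)^2$. Otherwise $\chi_M(u)\ge1-u(e-1)\ge(\sqrt u-1)^2$. The other two bounds follow from $\chi_M(u)\ge h-1+e^{-h}$.

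\subsection{PPDA algorithm}

We allow approximate maximization and a cap on each correction.

\medskip
\noindent\textbf{Algorithm 1.} The input consists of probability densities $f$ and $g_0$ with $D(f\|g_0)<\infty$, a number $\tau\in(0,1]$, and caps $M_k\in[1,\infty]$. For $k=0,1,\ldots$, do the following.
\begin{enumerate}
\item For $\theta\in\Theta^p$, let $h_{k,\theta}=\min\{\ln(f_\theta/g_{k,\theta}),M_k\}$, with value $-\infty$ where $f_\theta=0$. Let
\[
\Delta_k(\theta)=\int\big\{f_\theta h_{k,\theta}-g_{k,\theta}(e^{h_{k,\theta}}-1)\big\}
=\int_{f_\theta>0}f_\theta\,\chi_{M_k}\Big(\frac{g_{k,\theta}}{f_\theta}\Big)+\int_{f_\theta=0}g_{k,\theta}.
\]
\item Choose $\theta_k$ such that $\delta_k:=\Delta_k(\theta_k)\ge\tau\sup_\theta\Delta_k(\theta)$.
\item Put $h_k(x)=h_{k,\theta_k}(\theta_k^\top x)$ and $g_{k+1}=g_ke^{h_k}$.
\end{enumerate}

Any sequence obtained in this way is called a \emph{run}. When $M_k\equiv\infty$ and $\tau=1$, we have $\Delta_k(\theta)=D(f_\theta\|g_{k,\theta})$, and Algorithm 1 is exactly \eqref{ppda}. In every case $\int g_k\le1$, and $D_k:=D(f\|g_k)$ satisfies
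\begin{equation}\label{tele}
D_{k+1}=D_k-\delta_k,\qquad \sum_k\delta_k\le D_0 .
\end{equation}
The upward jump at step $k$ is measured by $J_k=\max(1,\operatorname{ess\,sup}h_k)\le M_k$.

\section{Convergence of PPDA with moderate jumps}

We first describe the idea of the proof. Every target can be approximated by $g_0e^w$ with $w\in\mathcal U$. The function $\ln(g_m/g_0)-w$ is again a sum of ridge functions, so the greedy gain at step $m$ controls its integral against $g_m-f$. The size of this sum grows with $m$. As in Jones (1987), the summability of the gains compensates for the growth along a subsequence.

\begin{theorem}[Convergence in relative entropy]\label{thm:conv}
Every run of Algorithm 1 with $\sum_m(J_0+\cdots+J_m)^{-1}=\infty$ satisfies $D(f\|g_k)\to0$.
\end{theorem}

\begin{remark}
The condition holds for all $f$ and $g_0$ if $M_k=O(\ln k)$. It also holds for the uncapped iteration \eqref{ppda} whenever the factors $f_{\theta_k}/g_{k,\theta_k}$ are at most $(k+2)^c$ for some constant $c$.
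\end{remark}

The proof relies on the following counterpart of the impurity gain inequality in Zhan, Liu and Xia (2022).

\begin{lemma}\label{lem:gain}
Let $\eta_m=\sup_\theta H^2(f_\theta,g_{m,\theta})$. Then $\eta_m\le\min(\delta_m/\tau,2)$. If $J_0,\ldots,J_{m-1}$ are finite, then for every $w\in\mathcal U$,
\begin{equation}\label{gain}
D_m-D(f\|g_0e^w)\le2\sqrt{\eta_m}\Big(\|w\|+\sum_{k<m}\sqrt{3J_k\delta_k}\Big)+\eta_m\Big(\|w\|+\sum_{k<m}J_k\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{chi}, $H^2(f_\theta,g_{m,\theta})\le\Delta_m(\theta)$ and $\int fh_k^2\le3J_k\delta_k$. Write
\[
g_{m,\theta}-f_\theta=2\sqrt{f_\theta}\,(\sqrt{g_{m,\theta}}-\sqrt{f_\theta})+(\sqrt{g_{m,\theta}}-\sqrt{f_\theta})^2.
\]
It follows that every bounded ridge function $u$ satisfies
\begin{equation}\label{ridge}
\int u\,(g_m-f)\le2\Big(\eta_m\int fu^2\Big)^{1/2}+\eta_m\operatorname{ess\,sup}u^+ .
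\end{equation}
For $\Lambda>0$, let $v=\sum_{k<m}\max(h_k,-\Lambda)-w$. Then $g_0e^w\ge g_me^{-v}\ge g_m(1-v)$. Therefore
\begin{align*}
D_m-D(f\|g_0e^w)&=\int f\Big(w-\sum_{k<m}h_k\Big)+\int(g_m-g_0e^w)\\
&\le\int v\,(g_m-f)+\sum_{k<m}\int f\,(h_k+\Lambda)^- .
\end{align*}
Apply \eqref{ridge} to each ridge summand of $v$, and let $\Lambda\to\infty$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:conv}.}

\textbf{Part I:} We show that $\inf_{w\in\mathcal U}D(f\|g_0e^w)=0$. Let $w_\Lambda$ be $\ln(f/g_0)$ truncated to $[-\Lambda,\Lambda]$. The function $\ln(f/g_0)$ is $f$-integrable and $g_0e^{w_\Lambda}\le f+g_0$. Hence $D(f\|g_0e^{w_\Lambda})\to0$ as $\Lambda\to\infty$, by dominated convergence. By taking Fej\'er means on growing cubes, $w_\Lambda$ is an almost everywhere limit of uniformly bounded real trigonometric polynomials. These belong to $\mathcal U$, and dominated convergence applies again.

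\textbf{Part II:} Put $\Sigma_m=J_0+\cdots+J_m$, which is finite by the assumption. Since $\sum\delta_m<\infty$ and $\sum\Sigma_m^{-1}=\infty$, we have $\eta_m\Sigma_m\to0$ along a subsequence. Also $\sum_{k<m}\sqrt{J_k\delta_k}\le\sqrt{D_0\Sigma_m}$. Thus the right side of \eqref{gain} tends to zero along this subsequence. As $D_m$ decreases, $\lim D_m\le D(f\|g_0e^w)$ for every $w\in\mathcal U$. Part I completes the proof. \hfill$\Box$

\begin{theorem}[Oracle inequality for a constant cap]\label{thm:rate}
Let $M_k\equiv M<\infty$, $c_0=5M/\tau$ and $\alpha=1/(2c_0+1)$. For every $w\in\mathcal U$ and $m\ge1$,
\[
D(f\|g_m)\le D(f\|g_0e^w)+D_0^{1-\alpha}\big(c_0^2\|w\|^2/m\big)^{\alpha}.
\]
\end{theorem}

\begin{proof}
Put $r_k=D_k-D(f\|g_0e^w)$ and $b_k=\|w\|+\sum_{i<k}\sqrt{\delta_i}$. We may assume $r_m>0$, so that $\|w\|>0$. For $k\le m$, let $l$ minimize $\delta_l$ over $l\le k$. Then $l\delta_l\le\sqrt{\delta_l}\sum_{i<l}\sqrt{\delta_i}$, and \eqref{gain} gives
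\[
r_k\le r_l\le c_0b_l\sqrt{\delta_l}\le c_0b_k\sqrt{\delta_k}.
\]
We now follow DeVore and Temlyakov (1996). The last bound yields
\[
r_{k+1}\le r_k\Big(1-\frac{\sqrt{\delta_k}}{c_0b_k}\Big)\le r_k\Big(1-\frac{r_k}{c_0^2b_k^2}\Big),\qquad
b_{k+1}=b_k\Big(1+\frac{\sqrt{\delta_k}}{b_k}\Big).
\]
Hence $r_kb_k^{1/c_0}$ is nonincreasing, and $b_k^2/r_k$ increases by at least $c_0^{-2}$ at each step. Consequently
\[
r_m^{2c_0+1}=(r_mb_m^{1/c_0})^{2c_0}\,\frac{r_m}{b_m^2}\le D_0^{2c_0}\|w\|^2\,\frac{c_0^2}m. \qedhere
\]
\end{proof}

\section{Divergence of PPDA}

The main theorem shows that the jumps in \eqref{gain} are a real obstruction.

\begin{theorem}[Divergence in $L^1$]\label{thm:div}
Let $p\ge2$ and $\tau,\varepsilon\in(0,1]$. Let $f$ and $g$ be probability densities on $\R^p$ that vanish on the same set and satisfy $D(f\|g)<\infty$. There is a probability density $g_0$, bounded by a multiple of $g$, with
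\[
\|g_0-g\|_1\le\varepsilon,\qquad D(f\|g_0)\le D(f\|g)+\varepsilon,
\]
and with the following property. Every run of Algorithm 1 from $g_0$ with caps $M_k\ge(\ln k)^{50}$, $k\ge1$, satisfies
\[
\limsup_{k\to\infty}\|g_k-f\|_1\ge(\varepsilon/160)^2 .
\]
In particular, this holds for the iteration \eqref{ppda}, and $\lim_kD(f\|g_k)>0$.
\end{theorem}

\begin{remark}
One may take $g=f$, so the theorem applies to every target. In what Huber calls the analytic approach, the roles are exchanged: one starts from the density of the data and removes its structure in order to reach a Gaussian. Taking $f$ Gaussian shows that the Gaussian need not be reached in $L^1$.
\end{remark}

Let us describe the idea. We use two kinds of sparse sets of parallel stripes, called carriers and latches. The error $g_k-f$ sits on the carriers. On a latch, $g_0$ is concentrated where many carriers overlap, so correcting the carriers increases the mass of the latch. The marginals are then balanced before the correction is complete.

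An underweighted latch is restored by one large upward jump. An overweighted latch can only be lowered slowly, since its mass is at most one. Each family of latches therefore holds the error in place for a long time. By the time it lets go, the next family holds the error in a slightly rotated position. The positions follow a path of quarter circles through an orthonormal sequence. We borrow this path from the example of Hundal (2004) on alternating projections.

\subsection{Sets that are visible from few directions}

Throughout this section, $\P$ is the law with density $f$, and $\|\cdot\|_1$ is the norm of $L^1(\P)$ unless it is applied to densities. Let $\E_\theta$ be the conditional expectation given $\theta^\top x$. We identify $\theta$ with $-\theta$. Put $\theta^\circ=(1,0,\ldots,0)^\top$ and $\E_\circ=\E_{\theta^\circ}=\E(\cdot\,|x_1)$. When $g_0$ and $f$ vanish on the same set, the ratios $q_k=g_k/f$ satisfy
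\begin{equation}\label{real}
q_{k+1}=\frac{q_k}{\max(\E_{\theta_k}q_k,e^{-M_k})},\qquad \Delta_k(\theta)=\E\chi_{M_k}(\E_\theta q_k).
\end{equation}

\begin{lemma}\label{lem:cont}
For $F\in L^1(\P)$, the map $\theta\mapsto\E_\theta F$ is continuous in $L^1(\P)$.
\end{lemma}

\begin{proof}
Let $\theta'\to\theta$. If $F$ is a function of $\theta^\top x$, approximation by bounded continuous functions gives $\E_{\theta'}F\to F$. If $\E_\theta F=0$, then $\|\E_{\theta'}F\|_1=\int|(Ff)_{\theta'}|\to0$, as one sees by approximating $Ff$ by continuous functions of compact support. Every $F$ is a sum of two such functions.
\end{proof}

Since $\chi_M(\E_\theta q)\le\E_\theta(q+\ln^-q)$, uniform integrability shows that $\Delta_k$ in \eqref{real} is continuous. So runs with exact maximization exist.

A \emph{bit} is a measurable function with values in $\{0,1\}$.

\begin{lemma}\label{lem:bit}
Let $\mathcal P$ be a finite Borel partition of $\R^p$, $\rho\in(0,1)$ and $\eta>0$. There are a bit $\omega$, a closed set $O\not\ni\theta^\circ$ of directions within distance $\eta$ of $\theta^\circ$, and a function $a:\Theta^p\to[-\infty,\infty]$ such that:
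\begin{enumerate}
\item[(i)] $\E\omega=\rho$, and $\omega$ is independent of $\sigma(\mathcal P,x_1)$;
\item[(ii)] $a=-\infty$ outside $O$, and $a(\theta^*)=+\infty$ for some $\theta^*\in O$;
\item[(iii)] for all $\theta$ and all $\mathcal P$-measurable $F$ with $|F|\le1$,
\[
\big\|\E_\theta[F(\omega-\rho)]-\I(x_1<a(\theta))(\omega-\rho)\,\E_\circ F\big\|_1\le\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $\R$ into $L\ge5/\eta$ consecutive intervals $I_1,\ldots,I_L$ with $\P(x_1\in I_l)=1/L$. Take $\theta^*\ne\theta^\circ$ and $O=\{\theta:|\theta-\theta^*|\le|\theta^*-\theta^\circ|/2\}$. Choose $\theta^*$ so close to $\theta^\circ$ that every $\theta\in O$ is within $\eta$ of $\theta^\circ$ and has two further properties. First, $\|\E_\theta F-\E_\circ F\|_1\le\eta/5$ for all $F$ in (iii), which is possible by Lemma \ref{lem:cont}. Second, $\theta^\top x$ and $x_1$ lie in different intervals with probability at most $\eta/5$.

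Let $\psi$ be the $1$-periodic function equal to $\I(u<\rho)-\rho$ on $[0,1)$. For large $\lambda$, define the bit
\[
\omega'(x)=\rho+\psi(\lambda^{2l}\theta^{*\top}x)\quad\text{when }x_1\in I_l.
\]
Given $\theta$, choose its sign to minimize $d=|\theta-\theta^*|$. Call $l$ \emph{slow} if $\lambda^{2l}d\le1/\lambda$, and \emph{fast} if $\lambda^{2l}d\ge\lambda$. At most one $l$ is neither. The slow intervals form a half-line, possibly empty or all of $\R$. Let $a(\theta)$ be its right endpoint. Then (ii) holds for large $\lambda$. The $o(1)$ terms below refer to $\lambda\to\infty$ and are uniform in $\theta$ and $F$.

Suppose $l$ is fast. The component of $\theta^*$ orthogonal to $\theta$ has length at least $d/\sqrt2$, and $\psi$ has a primitive bounded by one. For $\varphi\in C_c^1(\R^p)$, integration by parts along that component gives
\[
\int\big|\big(\varphi\,\psi(\lambda^{2l}\theta^{*\top}\cdot)\big)_\theta\big|\le\frac{\sqrt2}{\lambda}\int|\nabla\varphi| .
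\]
For each of the finitely many cells $\Pi\in\mathcal P$, approximate $f\,\I(x\in\Pi,x_1\in I_l)$ by such a $\varphi$. We obtain $\|\E_\theta[F\,\I(x_1\in I_l)(\omega'-\rho)]\|_1=o(1)$.

Suppose $l$ is slow, so that $\theta\in O$. Then $|\lambda^{2l}(\theta-\theta^*)^\top x|\le|x|/\lambda$, and $\lambda^{2l}\theta^{*\top}x$ is asymptotically uniform modulo one. Hence $\psi(\lambda^{2l}\theta^{*\top}x)=\psi(\lambda^{2l}\theta^\top x)$ with probability $1-o(1)$. It follows that $\Gamma=\I(x_1<a(\theta))(\omega'-\rho)$ is within $\eta/5+o(1)$ in $L^1$ of a function of $\theta^\top x$ bounded by one. Therefore
\[
\|\E_\theta(F\Gamma)-\Gamma\,\E_\circ F\|_1\le3\eta/5+o(1).
\]
The remaining interval contributes at most $\eta/5$. So $\omega'$ satisfies (iii) with the bound $4\eta/5+o(1)$.

For $\theta=\theta^\circ$, all $l$ are fast. Thus $\E_\circ[\I(x\in\Pi)(\omega'-\rho)]$ is $o(1)$ in $L^1$ for every cell $\Pi$. The conditional law of $x_2$ given $x_1$ has no atoms. For each $\Pi$ and $x_1$, we can therefore make this discrepancy zero by setting the bit to $0$, or to $1$, on the part of $\Pi$ where $x_2$ is below a measurable threshold. This changes $\omega'$ on a set of probability $o(1)$ and gives $\omega$.
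\end{proof}

\subsection{The starting density}

Put $\zeta=\varepsilon/8$ and $D^*=D(f\|g)+1$. Let $S$ be a sufficiently large integer, depending only on $\zeta$, $\tau$ and $D^*$, and put $T=S^3$. All constants in $O(\cdot)$ below depend only on $\tau$ and $D^*$.

For an integer $t\ge T$, let $s_t=\lfloor t^{1/3}\rfloor$ and $\phi_t=\frac\pi2(t^{1/3}-s_t)$. Let $v_t\in\ell^2$ be the unit vector with coordinates $v_t(s_t)=\cos\phi_t$ and $v_t(s_t+1)=\sin\phi_t$. The vector $v_{t+1}$ is also supported on $\{s_t,s_t+1\}$, and its nonzero coordinates are at least $1/t$. It is obtained by rotating $v_t$ through an angle $\vartheta\le t^{-2/3}$. The two coordinates of $v_{t+1}-v_t\cos\vartheta$ are $\sin\vartheta\,(-\sin\phi_t,\cos\phi_t)$. This vector has a nonnegative inner product with every $v_i$, $i\ge t$. Hence
\begin{equation}\label{cone}
\langle v_{t+1},v_i\rangle\ge(1-t^{-4/3})\langle v_t,v_i\rangle,\qquad i\ge t .
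\end{equation}

Let $N_t=(t!)^{12}$. Consider independent bits $\omega_j$ with means $\rho_j$, arranged in the following disjoint families.
\begin{itemize}
\item For $s\ge S$, the family $G_s$ consists of $s^{144}$ \emph{carriers}, each with mean $s^{-126}$.
\item For $t\ge T$, the family $C_t$ consists of $\lceil t^{-33}N_t\rceil$ \emph{latches}, each with mean $t^{-17}/N_t$.
\end{itemize}
A bit is \emph{on} if it equals one. Since $\sum_{c\in C_t}\rho_c\le2t^{-50}$, almost surely only finitely many latches are on. Let $\iota$ be the least $t$ for which a latch in $C_t$ is on, with $\iota=\infty$ if there is none. The event $B=\{\iota=\infty\}$ has probability at least $1/2$. For $j\in G_s$, put $\kappa_{t,j}=1+t^{40}s^{-9}v_t(s)$ and $\kappa_{\infty,j}=1$. Define
\[
W_t=\sum_{\text{carriers }j}\omega_j\ln\kappa_{t,j},\qquad K_t=t^{48}\ln^2t,\qquad V=W_\iota-\sum_{t\ge T}K_t\sum_{c\in C_t}\omega_c .
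\]
Then $0\le W_t\le K_t$ and $V\le0$. If the carriers are independent with means $\beta_j$, the expectation of $e^{W_t}$ is
\[
Z_t(\beta)=\prod_j\{1+(\kappa_{t,j}-1)\beta_j\}\in[1,e^{K_t}].
\]

Let $\beta^0_j=\rho_j(1-\zeta S^{-9})$ for $j\in G_S$, and $\beta_j^0=\rho_j$ for the other carriers. Let $\ell$ be the likelihood ratio of the carriers with means $\beta^0$ against means $\rho$. Set
\[
\tilde q=\ell\,\exp\Big\{V+\big(K_T-\ln Z_T(\beta^0)\big)\sum_{c\in C_T}\omega_c\Big\}.
\]
This is a bounded, almost surely positive function of the bits. Its conditional mean given the latches is at most one, so $\E\tilde q\le1$. Bounding each Bernoulli relative entropy by the chi-squared divergence gives
\[
-\E\ln\tilde q\le\sum_{j\in G_S}\frac{(\rho_j-\beta_j^0)^2}{\beta_j^0(1-\beta_j^0)}+\sum_{t\ge T}2t^{-50}K_t\le2\zeta^2 .
\]
Hence $\E(\tilde q-1-\ln\tilde q)\le2\zeta^2$ and $\E|\tilde q-1|\le3\zeta$.

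We now realize the bits on $(\R^p,\P)$. Let $R=g/f$. Fix a finite partition $\mathcal P_*$ with $(1+\sup\tilde q)\|R-\E(R|\mathcal P_*)\|_1\le\zeta$. For $s\ge S$, let \emph{block} $s$ consist of $G_s$ and all $C_t$ with $s_t=s-1$. List the bits block by block.

A \emph{construction} chooses the bits in this order by Lemma \ref{lem:bit}, with partitions $\mathcal P_j$ and tolerances $\eta_j$. We require that $\mathcal P_j$ refines $\mathcal P_*$ and the earlier partitions, and makes the earlier bits measurable. We also require that the $\eta_j$ decrease fast enough for the sets $O_j$ to be disjoint. The functions in Lemma \ref{lem:bit}(ii) are denoted by $a_j$. In any construction, $x_1$ and all the bits are mutually independent. Define
\[
q_0=R\tilde q/\E(R\tilde q),\qquad g_0=fq_0 .
\]
The bits are independent of $\mathcal P_*$, so $\E(R|\tilde q-1|)\le4\zeta$. Therefore
\begin{equation}\label{start}
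\|g_0-g\|_1\le8\zeta,\qquad D(f\|g_0)\le D(f\|g)+2\zeta^2+4\zeta\le D(f\|g)+\varepsilon .
\end{equation}

For a run as in Theorem \ref{thm:div}, let $m_t$ minimize $\delta_k$ over $N_t\le k<2N_t$. Then $\delta_{m_t}\le D^*/N_t$ by \eqref{tele}. Since $M_{m_t}\ge t^{50}$, we have
\begin{equation}\label{quiet}
\sup_\theta\E\chi_{t^{50}}(\E_\theta q_{m_t})\le\frac{D^*}{\tau N_t}.
\end{equation}

\subsection{A limit model}

Fix $s\ge S$ and a choice of the bits in the blocks before $s$. We call these bits \emph{old} and all others \emph{new}. In the \emph{limit model}, $x$ has law $\P$, the old bits are the given functions of $x$, and the new bits are independent Bernoulli variables that are independent of $x$. Its expectation is denoted by $\bE$. A \emph{test} is one of the $\sigma$-fields
\[
\sigma(\theta^\top x)\qquad\text{or}\qquad\mathcal G_{j,a}=\sigma\big(x_1,\ \omega_j\I(x_1<a)\big),\quad j\text{ new},\ a\in[-\infty,\infty].
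\]
A \emph{limit run} starts from $\bar q_0=R\tilde q/\bE(R\tilde q)$ and follows
\[
\bar q_{k+1}=\frac{\bar q_k}{\max\{\bE(\bar q_k|\mathcal G_k),b_k\}},
\]
with arbitrary tests $\mathcal G_k$ and numbers $b_k\in[0,1/e]$. The calculations behind \eqref{tele} and \eqref{start} apply unchanged. They give $\bE(\bar q_k-1-\ln\bar q_k)\le D^*$, and
\begin{equation}\label{apriori}
\bE\bar q_k\le1,\qquad \bE\ln^-\bar q_k\le D^*+1 .
\end{equation}

Let $\mathcal D_n$ consist of the dyadic cubes of side $2^{-n}$ in $[-n,n)^p$ and the complement of their union. A construction with the given old bits is \emph{$n$-fine} if its first new bit uses a tolerance at most $1/n$ and a partition $\mathcal P^n$ that refines $\mathcal D_n$.

Consider a sequence of constructions in which the $n$-th is $n$-fine. The triple formed by $x_1$, the cell of $\mathcal P^n$ containing $x$, and the new bits has the same law in the $n$-th construction as in the limit model. For an integrable $\bar F$ in the limit model, let $\bar F^{(n)}$ be its conditional expectation given this triple, regarded as a function on $\R^p$. We write
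\[
F_n\rightsquigarrow\bar F\qquad\text{if}\qquad\|F_n-\bar F^{(n)}\|_1\to0 .
\]
In the limit model, these conditional expectations converge to $\bar F$ in $L^1$. Hence $\rightsquigarrow$ is preserved by Lipschitz functions of finitely many arguments. It is also preserved by multiplication by a bounded function of the bits. It implies $\E_\circ F_n\to\bE(\bar F|x_1)$ in $L^1$, and in particular $\E F_n\to\bE\bar F$. For a fixed integrable function $F$ of $x$, we have $F\rightsquigarrow F$.

\begin{lemma}\label{lem:limit}
For each $n$, let $(q_k^n)_k$ be a run for an $n$-fine construction. Along a subsequence, there is a limit run with $q_k^n\rightsquigarrow\bar q_k$ for every $k$. If \eqref{quiet} holds for all these runs with the same $m_t=m$, then
\begin{equation}\label{quietbar}
\bE\chi_{t^{50}}\big(\bE(\bar q_m|x_1,\omega_j)\big)\le\frac{D^*}{\tau N_t}\qquad\text{for every new }j .
\end{equation}
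\end{lemma}

\begin{proof}
Let $\theta^n$ be any directions. Along a subsequence, one of the following cases occurs, and we define a test $\mathcal G$ accordingly.
\begin{itemize}
\item $\theta^n$ lies in no new $O_j^n$, and $\theta^n\to\theta$. Put $\mathcal G=\sigma(\theta^\top x)$.
\item $\theta^n\in O^n_{j_n}$ with $j_n\to\infty$. Put $\mathcal G=\sigma(x_1)$.
\item $\theta^n\in O_j^n$ for a fixed new $j$, and $a_j^n(\theta^n)\to a$. Put $\mathcal G=\mathcal G_{j,a}$.
\end{itemize}
In the last two cases $\theta^n\to\theta^\circ$. We claim that
\begin{equation}\label{claim}
F_n\rightsquigarrow\bar F\quad\text{implies}\quad\E_{\theta^n}F_n\rightsquigarrow\bE(\bar F|\mathcal G).
\end{equation}
All maps involved are linear contractions of $L^1$. So it suffices to treat $\bar F=F(x)\prod_{i\in A}(\omega_i-\rho_i)$, where $|F|\le1$ and $A$ is a finite set of new bits. For empty $A$, the claim follows from Lemma \ref{lem:cont}. Otherwise, let $i$ be the last element of $A$ and put $F'=\E(F|\mathcal P^n)\prod_{l\in A\setminus\{i\}}(\omega_l-\rho_l)$. By Lemma \ref{lem:bit}(iii),
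\[
\E_{\theta^n}F_n=\I\big(x_1<a_i^n(\theta^n)\big)(\omega_i-\rho_i)\,\E_\circ F'+o(1)\quad\text{in }L^1 .
\]
If $A\ne\{i\}$, then $\E_\circ F'=0$ by independence. If $A=\{i\}$, then $\E_\circ F'\to\E_\circ F$. The indicator vanishes unless $\theta^n\in O_i^n$. Thus the limit is $\I(x_1<a)(\omega_j-\rho_j)\E_\circ F$ in the third case with $A=\{j\}$, and it is zero otherwise. This equals $\bE(\bar F|\mathcal G)$, which proves \eqref{claim}.

By a diagonal argument, we may assume that the $k$-th directions of the runs determine a test $\mathcal G_k$ for every $k$, and that $b_k^n:=\exp(-M_k^n)\to b_k$. Clearly $q_0^n\rightsquigarrow\bar q_0$. Suppose $q_k^n\rightsquigarrow\bar q_k$. By \eqref{claim},
\[
u_n:=\E_{\theta_k^n}q_k^n\rightsquigarrow\bar u:=\bE(\bar q_k|\mathcal G_k),
\]
and $\bar u>0$ almost surely. For $z>0$, the function $\Phi_z(q,u,b)=\min\{q/\max(u,b,z),1/z\}$ is Lipschitz. Moreover, $q_{k+1}^n\ge\Phi_z(q_k^n,u_n,b_k^n)$ and
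\[
\E q_{k+1}^n=\E\frac{u_n}{\max(u_n,b_k^n)}\le\E\frac{\max(u_n,z)}{\max(u_n,b_k^n,z)} .
\]
It follows that
\[
\limsup_n\|q_{k+1}^n-\Phi_z(q_k^n,u_n,b_k^n)\|_1\le\bE\frac{\max(\bar u,z)}{\max(\bar u,b_k,z)}-\bE\Phi_z(\bar q_k,\bar u,b_k).
\]
As $z\downarrow0$, both terms on the right tend to $\bE\bar q_{k+1}$, and $\Phi_z(\bar q_k,\bar u,b_k)\to\bar q_{k+1}$ in $L^1$. Hence $q_{k+1}^n\rightsquigarrow\bar q_{k+1}$.

Finally, apply \eqref{claim} to directions with $a_j^n(\theta^n)=+\infty$. Since $\chi_{t^{50}}$ is Lipschitz, \eqref{quiet} gives \eqref{quietbar}.
\end{proof}

\subsection{Persistence of the error in the limit model}

Each step of a limit run adds to $\ln\bar q_k$ either a function of $x$ or a function of $(x_1,\omega_j)$. So every term $q$ of a limit run has the form
\begin{equation}\label{form}
q=\exp\Big\{U(x)+V+\sum_{j\text{ new}}\gamma_j(x_1)\,\omega_j\Big\},
\end{equation}
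where only finitely many $\gamma_j$ are nonzero. Each step changes at most one $\gamma_j$.

For $t\ge s^3$, we measure the error on the carriers by the following function $y_t(q)$ of $x_1$:
\[
\xi_t=\sum_rv_t(r)\,r^{-9}\sum_{j\in G_r}(\rho_j-\omega_j),\qquad y_t(q)=\frac{\bE(q\,\xi_t\,\I_B|x_1)}{\bE(q\,\I_B|x_1)} .
\]
For a function $q$ on $\R^p$, we define $y_t(q)$ in the same way with $\E_\circ$. With $A_t=\sum_rv_t(r)r^9$, the \emph{level} of the latches $C_t$ is
\[
L_t(q)=A_t+t^{-40}\Big(\frac1{|C_t|}\sum_{c\in C_t}\gamma_c^+-K_t\Big).
\]

\begin{lemma}\label{lem:main}
Let $t\ge s^3$, and let $q$ be a term of a limit run that satisfies \eqref{quietbar}. Outside a set of values of $x_1$ of probability $O(t^{-2})$,
\begin{enumerate}
\item[(a)] $y_t(q)\ge L_t(q)-O(t^{-2})$;
\item[(b)] $y_{t+1}(q)\ge\min\{y_t(q),1\}-O(t^{-4/3})$;
\item[(c)] $L_{t+1}(q)\ge y_{t+1}(q)-O(t^{-2})$;
\item[(d)] $2\,\bE(|q-1|\,|x_1)\ge y_t(q)^2/\{y_t(q)^2+6\}$.
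\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, \emph{typically} means outside a set of probability $O(t^{-2})$. Write $\Q(\cdot)=\bE(q\,\I_{(\cdot)}|x_1)/\bE(q|x_1)$ and $\mu_i=\Q(\iota=i)$. Below, $r\in\{s_t,s_t+1\}$ and $j\in G_r$. These carriers are new, there are $O(t^{48})$ of them, and $\rho_j\asymp t^{-42}$. Also $r^9\asymp t^3$ and $\sup_i\kappa_{i,j}=O(t^{37})$.

Let $\beta_j=\beta_j(x_1)$ be the probability with odds $e^{\gamma_j}\rho_j/(1-\rho_j)$. By \eqref{form}, given $x$ and all the latches, the new carriers are independent under $\Q$ with means
\begin{equation}\label{means}
\frac{\kappa_{\iota,j}\beta_j}{1+(\kappa_{\iota,j}-1)\beta_j}\ge\beta_j .
\end{equation}
Put $Y(r)=r^{-9}\sum_{j\in G_r}(\rho_j-\beta_j)$. For $i\in\{t,t+1\}$, we obtain
\begin{equation}\label{y}
y_i(q)=\langle v_i,Y\rangle,\qquad\sum_j(\kappa_{i,j}-1)\beta_j=i^{40}\{A_i-y_i(q)\}.
\end{equation}

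The number $N_t$ exceeds every fixed power of $t$. By \eqref{chi}, \eqref{quietbar}, Markov's inequality and a union bound, typically both values of $\bE(q|x_1,\omega_j)$ are $1+O(t^{-5})$ for all these carriers. Together with \eqref{means}, this shows that typically
\begin{equation}\label{good}
\tfrac12\le\bE(q|x_1)\le2,\qquad\Q(\omega_j=1)=\rho_j\{1+O(t^{-5})\},\qquad\beta_j\le2\rho_j .
\end{equation}
We work on this event. There, $\kappa_{i,j}\beta_j=O(t^{-5})$. Hence \eqref{y} gives
\begin{equation}\label{Z}
\ln Z_i(\beta)=i^{40}\{A_i-y_i(q)\}+O(t^{38}),\qquad i\in\{t,t+1\}.
\end{equation}

\emph{Proof of (a).} For $c\in C_t$, formula \eqref{form} gives
\[
1\ge\Q(c\text{ is the only latch that is on})=\frac{\rho_c}{1-\rho_c}\,e^{\gamma_c-K_t}Z_t(\beta)\,\Q(B).
\]
Since $Z_t\le e^{K_t}$, we get
\[
\gamma_c^+\le K_t-\ln Z_t(\beta)-\ln\rho_c-\ln\Q(B).
\]
Here $-\ln\rho_c=O(t^2)$. By \eqref{apriori}, typically $\bE(\ln^-q|x_1)\le t^2$. The event $B$ is independent of $x_1$ and has probability at least $1/2$. Jensen's inequality on $B$ therefore gives $-\ln\Q(B)=O(t^2)$. Average over $c$ and use \eqref{Z}.

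\emph{Proof of (b).} Let $z=\sum_{T\le i<\infty}\mu_i\,i^{40}v_i$; each coordinate is a finite sum. Averaging \eqref{means} gives
\[
\Q(\omega_j=1)=\beta_j\{1+r^{-9}z(r)\}\{1+O(t^{-5})\}.
\]
Comparing this with \eqref{good} and summing over $j\in G_r$, we obtain
\begin{equation}\label{Y}
Y(r)=\frac{z(r)}{1+r^{-9}z(r)}+O(t^{-2}).
\end{equation}

Next we remove the terms with $i<t$ from $z(r)$. They vanish unless $i>(s_t-1)^3$. For such $i$, the latches $C_i$ are new and $i\ge t/2$. Since $u\le2+2(\sqrt u-1)^2$, \eqref{quietbar} gives $\bE(q\,\omega_c)\le2\rho_c+O(1/N_t)$ for $c\in C_i$. Summing over these $i<t$,
\[
\bE\Big[\bE(q|x_1)\sum_i i^{40}\mu_i\Big]\le\sum_ii^{40}\sum_{c\in C_i}\bE(q\,\omega_c)=O\Big(t^{-9}+t^8\frac{N_{t-1}}{N_t}\Big)=O(t^{-4}).
\]
So typically these terms contribute at most $t^{-2}$, and \eqref{Y} holds with $z'=\sum_{t\le i<\infty}\mu_ii^{40}v_i$ in place of $z$.

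It follows that $y_t(q)\le\langle v_t,z'\rangle+O(t^{-2})$. By \eqref{cone}, the number $u=\langle v_{t+1},z'\rangle$ is at least $(1-t^{-4/3})\langle v_t,z'\rangle$. If $v_{t+1}(r)\ne0$, then $z'(r)\le tu$. Hence \eqref{Y} yields
\[
y_{t+1}(q)\ge\frac{u}{1+O(t^{-2})\,u}-O(t^{-2})\ge\min(u,1)-O(t^{-2}),
\]
which proves (b).

\emph{Proof of (c).} Let $c\in C_{t+1}$. Fix $x$ and all other latches, and integrate $q$ over the new carriers. Turning $c$ on multiplies the resulting mass by $e^{\gamma_c-K_{t+1}}\rho_c/(1-\rho_c)$ and by one further factor. That factor is $1$ if $\iota\le t+1$ already. Otherwise it is $Z_{t+1}(\beta)$ divided by a number that is at least one. By \eqref{good},
\[
u_c:=\bE(q|x_1,\omega_c=1)\le4e^{\gamma_c-K_{t+1}}Z_{t+1}(\beta).
\]
Since $K_{t+1}\le t^{50}$, this implies
\[
\gamma_c^+\ge K_{t+1}-\ln Z_{t+1}(\beta)-\ln4-\min(\ln^-u_c,t^{50}).
\]
By \eqref{chi} and \eqref{quietbar}, the last minimum has expectation at most $1+D^*/(\tau N_t\rho_c)=O(t^{29})$. Its average over $c$ is therefore typically at most $t^{31}$. Now use \eqref{Z}.

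\emph{Proof of (d).} Given $x_1$ and $B$, the variable $\xi_t$ has mean $0$ and variance at most $1$ under the law of the limit model. Under $\Q$, it has mean $y=y_t(q)$ and variance at most $2$. Let $d$ be the total variation distance between the two conditional laws. A maximal coupling and the Cauchy--Schwarz inequality give $y^2\le d\,(y^2+6)$. On the other hand, $d\le\bE(|q-1|\,\I_B|x_1)/\bE\I_B$, and $\bE\I_B\ge1/2$.
\end{proof}

The last lemma states that the level cannot fall quickly, whichever tests are used.

\begin{lemma}\label{lem:hold}
Let $t\ge s^3$ and $k\le k'\le2N_t$. Every limit run satisfies $L_t(\bar q_{k'})\ge L_t(\bar q_k)-t^{-2}$ outside a set of probability $O(t^{-2})$.
\end{lemma}

\begin{proof}
The level changes only at a step with a test $\mathcal G_{c,a}$, $c\in C_t$. Such a step adds to $\ln q$ a function $h=h^0(x_1)(1-\omega_c)+h^1(x_1)\omega_c$. It lowers $\gamma_c^+$ by at most $(h^1)^-+(h^0)^+$. We have $\bE e^{-h}\le2$, so Jensen's inequality gives
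\[
\bE(h^1)^-\le\ln\big(1+\bE e^{-h^1}\big)\le\ln(1+2/\rho_c)=O(t^2).
\]
By the convexity of $\ln^-$ and \eqref{apriori},
\[
\bE(h^0)^+\le2\bE h^+\le2\bE\ln^-q=O(1).
\]
Thus the sum of all decreases of $L_t$ in the first $2N_t$ steps has expectation $O(N_tt^{-38}/|C_t|)=O(t^{-5})$. Markov's inequality completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:div}.}
By \eqref{start}, every construction gives a density $g_0$ with the stated bounds. In Part I we transfer the preceding lemmas to actual runs, one block at a time. In Part II we choose the construction and combine the estimates.

\medskip
\textbf{Part I:} Fix $s\ge S$ and the bits in the blocks before $s$. We claim that there is an $n$ such that, for every $n$-fine construction, every run as in the theorem, and every $t$ with $s_t=s$,
\begin{align}
\P\big(y_{t+1}(q_{m_{t+1}})<\min\{y_t(q_{m_t}),1\}-t^{-5/4}\big)&\le t^{-3/2},\label{one}\\
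\P\big(y_t(q_{m_t})\ge\zeta/2\big)&\le200\,\zeta^{-2}\|q_{m_t}-1\|_1+t^{-3/2}.\label{two}
\end{align}
When $s=S$, we claim in addition that
\begin{equation}\label{three}
\P\big(y_T(q_{m_T})<3\zeta/4\big)\le T^{-3/2}.
\end{equation}

Suppose not, and choose a violating construction and run for every $n$. Along a subsequence, the violated inequality and the integers $t$, $m=m_t$ and $m'=m_{t+1}$ do not depend on $n$. By Lemma \ref{lem:limit}, a further subsequence has a limit run. Its term $\bar q_m$ satisfies \eqref{quietbar} for $t$, and $\bar q_{m'}$ satisfies it for $t+1$.

Apply in turn Lemma \ref{lem:main}(a), Lemma \ref{lem:hold}, and Lemma \ref{lem:main}(c) and (b). Outside a set of probability $O(t^{-2})$,
\begin{align*}
y_{t+1}(\bar q_{m'})&\ge L_{t+1}(\bar q_{m'})-O(t^{-2})\ge L_{t+1}(\bar q_m)-O(t^{-2})\\
&\ge y_{t+1}(\bar q_m)-O(t^{-2})\ge\min\{y_t(\bar q_m),1\}-O(t^{-4/3}).
\end{align*}
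Lemma \ref{lem:main}(d) gives
\[
\P\big(y_t(\bar q_m)\ge\zeta/4\big)\le200\,\zeta^{-2}\,\bE|\bar q_m-1|+O(t^{-2}).
\]
When $s=S$ and $t=T$, the definition of $\tilde q$ gives $L_T(\bar q_0)=A_T-T^{-40}\ln Z_T(\beta^0)\ge\zeta$. By Lemmas \ref{lem:hold} and \ref{lem:main}(a), $y_T(\bar q_m)\ge\zeta-O(T^{-2})$ outside a set of probability $O(T^{-2})$.

The constants here do not depend on $S$, $s$ or the old bits. Since $S$ is large, the three conclusions improve on \eqref{one}--\eqref{three} by positive margins, in both the thresholds and the probabilities. The relation $q_k^n\rightsquigarrow\bar q_k$ implies $\|q_k^n-1\|_1\to\bE|\bar q_k-1|$. It also implies $y_i(q_k^n)\to y_i(\bar q_k)$ in probability, because the numerators and denominators converge in $L^1$ and the limiting denominator is positive. Hence the violated inequality holds for large $n$ in the subsequence, which is a contradiction.

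\medskip
\textbf{Part II:} Choose the blocks $s=S,S+1,\ldots$ successively. Before block $s$, take the number $n$ given by Part I, and choose the partition and tolerance of its first bit to make the construction $n$-fine. For the resulting construction, every run satisfies \eqref{three}, and satisfies \eqref{one} and \eqref{two} for all $t\ge T$.

Since $S$ is large, $\sum_{t\ge T}t^{-5/4}\le\zeta/4$ and $\sum_{t\ge T}t^{-3/2}\le1/6$. By \eqref{three}, \eqref{one} and a union bound, $\P(y_t(q_{m_t})\ge\zeta/2)\ge2/3$ for all $t\ge T$. Then \eqref{two} yields
\[
\int|g_{m_t}-f|=\|q_{m_t}-1\|_1\ge\frac{\zeta^2}{400}=\Big(\frac{\varepsilon}{160}\Big)^2,\qquad t\ge T .
\]
Finally, $D_k$ is nonincreasing and $4D_k\ge\|g_k-f\|_1^2$. Therefore $\lim_kD_k>0$. \hfill$\Box$

\end{document}
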